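\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\def\P{{\mathbb P}}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Containments for points on a reducible conic]{A short solution of the containment problem for two configurations on a reducible conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Denkert and M. Janssen determined all containments $I^{(m)}\subseteq I^r$ when $I$ is the ideal of almost collinear points or of a nearly-complete intersection in $\P^2$. We give a short, self-contained proof of their theorem over an arbitrary field. For almost collinear points, containment is decided by a single weighted degree. The statement for nearly-complete intersections is the three-point case of the same result, carried along a free ring extension.
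\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $K$ be a field and $R=K[\P^2]=K[x,y,z]$. For distinct $K$-rational points $p_i\in\P^2$ with ideal $I=\bigcap_i I(p_i)$, the $m$th symbolic power of $I$ is $I^{(m)}=\bigcap_i I(p_i)^m$. The containment problem asks for the pairs of positive integers $m,r$ with $I^{(m)}\subseteq I^r$. By \cite{ELS,HH}, all pairs with $m\geq 2r$ qualify. Bocci and Harbourne \cite{BH1} introduced the following measure of how far this bound can be improved for a given ideal.

\begin{defn}
The \emph{resurgence} of $I$ is $\rho(I)=\sup\{m/r \mid I^{(m)}\not\subseteq I^r\}$.
\end{defn}

The problem was solved for points on a smooth conic in \cite{BH2}. Denkert and Janssen \cite{DJ} then solved it for two families of configurations on a pair of lines. For each family separately, they construct a vector space basis of $R$, determine which basis elements lie in $I^{(m)}$ and which lie in $I^r$, and compare the resulting sets of lattice points. The proof given here needs no classification of the elements of $I^r$ and no lattice point analysis, and one calculation serves both families.

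\subsection{Preliminaries}

We keep the terminology of \cite{DJ}. Throughout, $m$ and $r$ are positive integers.

\begin{defn}
Let $n\geq 2$. A set of $n+1$ points is \emph{almost collinear} if it consists of $n$ points $p_1,\dots,p_n$ of a line and one point $p_0$ off that line.
\end{defn}

\begin{defn}
Let $n\geq 1$. A set of $2n+1$ points is a \emph{nearly-complete intersection} if it consists of the common point of two distinct lines and $n$ further points on each line.
\end{defn}

The main result is \cite[Theorem 1.5]{DJ}. We include $n=2$ in part (a), because that case will yield part (b).

\begin{thm}[Denkert--Janssen]\label{Main}
Let $I\subseteq R$ be the ideal of a finite set of points.
\begin{enumerate}[(a)]
\item For $n+1$ almost collinear points with $n\geq2$,
\[
I^{(m)}\not\subseteq I^r \iff m\leq \frac{n^2r-n}{n^2-n+1},
\qquad\text{and}\qquad \rho(I)=\frac{n^2}{n^2-n+1}.
\]
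\item For a nearly-complete intersection of $2n+1$ points with $n\geq 1$,
\[
I^{(m)}\subseteq I^r \iff 4r\leq 3m+1,
\qquad\text{and}\qquad \rho(I)=\frac43 .
\]
\end{enumerate}
\end{thm}

The same method proves the following statement, which includes their second main result \cite[Theorem 1.6]{DJ}.

\begin{thm}\label{Factor}
Put $d=n$ if $I$ is the ideal of $n+1$ almost collinear points, and $d=2$ if $I$ is the ideal of a nearly-complete intersection. Then $I^{(m+d)}=I^{(m)}I^{(d)}$ for all $m\geq1$. A positive integer $e$ satisfies $I^{(et)}=(I^{(e)})^t$ for all $t\geq1$ if and only if $d$ divides $e$.
\end{thm}

\begin{rem}
The model for part (a) of Theorem \ref{Main} is a criterion of Bocci and Harbourne \cite[Corollary 1.2]{BH2}: if the initial degree $\alpha(I)$ of an ideal of points equals its regularity, then $I^{(m)}\subseteq I^r$ exactly when $\alpha(I^{(m)})\geq r\alpha(I)$. For $n\geq3$ the hypothesis fails, since $I$ has minimal generators of degrees $2$, $2$ and $n$. We regrade $R$ so that these degrees agree, and check the criterion directly in the new grading.

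Several ingredients come from \cite{DJ}. Condition \eqref{Terms} below is a basis-free form of their Lemma 2.5, and our weight is the linear function in one of the three cases of their Lemma 2.6. Their computation of the resurgence (Theorem 2.7) combines the same two inequalities as \eqref{Lower}, and uses the elements \eqref{Witness} when $n^2$ divides $m$. The form $G$ in Section \ref{NCI} is theirs up to sign.

For part (b), the idea of transporting containments along a flat extension is taken from Geramita, Harbourne, Migliore and Nagel \cite[Proposition 3.8]{GHMN}; see also \cite{Ak}. The three-point case to which we reduce is in \cite[Theorem 3.4]{BH2}. None of the results mentioned in this remark is assumed below.
\end{rem}

Parts (a) and (b) of Theorem \ref{Main} are proved in Sections \ref{AC} and \ref{NCI}, and Theorem \ref{Factor} is proved in Section \ref{Apps}.

\section{Main Results}

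\subsection{Ideals of Almost Collinear Points}\label{AC}

We start with a standard fact about collinear points, which is used for both configurations.

\begin{lem}\label{Line}
Let $\ell_1,\dots,\ell_n\in K[x,y]$ be pairwise non-proportional linear forms with product $F$. Then $\bigcap_i(\ell_i,z)^m=(F,z)^m$. A polynomial $\sum_j a_jz^j$ with $a_j\in K[x,y]$ lies in this ideal if and only if $F^{m-j}$ divides $a_j$ for all $j<m$.
\end{lem}

\begin{proof}
For any $h\in K[x,y]$, the ideal $(h,z)^m$ is generated by the products $h^{m-j}z^j$ with $0\leq j\leq m$. It therefore contains $\sum_j a_jz^j$ exactly when $h^{m-j}\mid a_j$ for all $j<m$. By unique factorization, this condition holds for each of $h=\ell_1,\dots,\ell_n$ if and only if it holds for $h=F$.
\end{proof}

Let $I$ be the ideal of $n+1$ almost collinear points. Choose coordinates in which the line is $z=0$ and $I(p_0)=(x,y)$. Then $I(p_i)=(\ell_i,z)$ for $1\leq i\leq n$, with $\ell_i$ as in Lemma \ref{Line}, and so $I^{(m)}=(x,y)^m\cap(F,z)^m$. Both of the intersected ideals are homogeneous in $x,y$ and in $z$ separately. Hence $I^{(m)}$ is spanned over $K$ by the elements $az^j$, where $a$ is a nonzero form in $x,y$ such that
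\begin{equation}\label{Terms}
\deg a\geq m,\qquad\text{and}\qquad F^{m-j}\mid a\ \text{ if } j<m.
\end{equation}
Taking $m=1$ gives $I=(F,xz,yz)$. We assign the weights
\[
\wt x=\wt y=1,\qquad \wt z=n-1,
\]
so that all three generators of $I$ are homogeneous of weight $n$.

\begin{proof}[Proof of Theorem \ref{Main}(a)]
Put $N=n^2-n+1$. The first assertion is that $I^{(m)}\not\subseteq I^r$ if and only if $Nm/n\leq nr-1$.

Suppose that $Nm/n\leq nr-1$, and let $k=\lceil m/n\rceil\leq m$. By \eqref{Terms}, $F^kz^{m-k}\in I^{(m)}$. Its weight is
\begin{equation}\label{Witness}
\wt(F^kz^{m-k})=(n-1)m+\lceil m/n\rceil=\lceil Nm/n\rceil,
\end{equation}
which is less than $nr$. Since $I^r$ is generated in weight $nr$, this element is not in $I^r$.

Suppose instead that $Nm/n>nr-1$. Then $nm\geq Nm/n>n(r-1)$, so $m\geq r$. Let $az^j$ satisfy \eqref{Terms}. Then $\deg a\geq m$ and $\deg a+nj\geq nm$. Adding the first inequality to $n-1$ times the second and dividing by $n$ gives
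\begin{equation}\label{Lower}
\wt(az^j)=\deg a+(n-1)j\geq Nm/n .
\end{equation}
The weight is an integer, so it is at least $nr$. If $j\geq r$, then $az^j\in(xz,yz)^r\subseteq I^r$, because $\deg a\geq m\geq r$. If $j<r$, then by \eqref{Terms} we can write $a=F^{r-j}b$, where $b$ is a form in $x,y$ with
\[
\deg b=\deg a-n(r-j)=\wt(az^j)-nr+j\geq j.
\]
Thus $az^j=F^{r-j}\cdot bz^j\in F^{r-j}(xz,yz)^j\subseteq I^r$. This proves $I^{(m)}\subseteq I^r$.

Finally, every non-containment has $m/r<n^2/N$. The pairs with $m=\lfloor (n^2r-n)/N\rfloor$ and $r\geq 2$ are non-containments, and for them $m/r\to n^2/N$ as $r\to\infty$. Hence $\rho(I)=n^2/N$.
\end{proof}

\subsection{Ideals of Nearly-Complete Intersections}\label{NCI}

Now let $I$ be the ideal of a nearly-complete intersection of $2n+1$ points, and take the two lines to be $x=0$ and $y=0$. The ideals of the points are then $(x,y)$, $(x,z-\alpha_iy)$ and $(y,z-\beta_ix)$ for $1\leq i\leq n$, where the $\alpha_i\in K$ are distinct and the $\beta_i\in K$ are distinct. The form
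\[
G=\prod_{i=1}^n(z-\alpha_iy)+\prod_{i=1}^n(z-\beta_ix)-z^n
\]
is monic of degree $n$ in $z$. It is congruent to the first product modulo $x$, and to the second modulo $y$. Applying Lemma \ref{Line} on each line, with the variables permuted, we get
\begin{equation}\label{Triangle}
I^{(m)}=(x,y)^m\cap(x,G)^m\cap(y,G)^m .
\end{equation}
This is the formula for the three coordinate points, with $G$ in place of $z$.

\begin{proof}[Proof of Theorem \ref{Main}(b)]
The products $z^iG^j$ with $0\leq i<n$ and $j\geq0$ are monic in $z$, and there is exactly one of each degree. They therefore form a basis of $R$ over $K[x,y]$. It follows that $S=K[x,y,G]$ is a polynomial ring in the three variables $x,y,G$, and that $R=\bigoplus_{i=0}^{n-1}Sz^i$. For an ideal $A$ of $S$ we thus have $AR=\bigoplus_{i=0}^{n-1}Az^i$. Comparing coefficients shows that, for ideals $A,B$ of $S$,
\begin{equation}\label{Free}
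(A\cap B)R=AR\cap BR,\qquad\text{and}\qquad AR\subseteq BR\iff A\subseteq B.
\end{equation}

Regard $S$ as the coordinate ring of a plane with coordinates $x,y,G$, and let $J\subseteq S$ be the ideal of its three coordinate points. By \eqref{Triangle} and \eqref{Free},
\begin{equation}\label{Extend}
I^{(m)}=J^{(m)}R\qquad\text{for all } m\geq 1.
\end{equation}
In particular $I=JR$, and so $I^r=J^rR$. By \eqref{Free} again, $I^{(m)}\subseteq I^r$ if and only if $J^{(m)}\subseteq J^r$. Part (a) with $n=2$ says that this happens exactly when $3m>4r-2$, that is, when $4r\leq 3m+1$. It also gives $\rho(I)=\rho(J)=4/3$.
\end{proof}

\section{Consequences and Applications}\label{Apps}

The description \eqref{Terms} and the weight also show how symbolic powers factor.

\begin{proof}[Proof of Theorem \ref{Factor}]
Extension of ideals preserves products. So, by \eqref{Free} and \eqref{Extend}, the statement for a nearly-complete intersection follows from the statement for three almost collinear points. We may therefore assume that $I$ is as in Section \ref{AC}, with $d=n\geq2$.

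The inclusion $I^{(m)}I^{(n)}\subseteq I^{(m+n)}$ is immediate from the definition. For the reverse inclusion, let $az^j$ satisfy \eqref{Terms} with $m+n$ in place of $m$.
\begin{enumerate}[(a)]
\item If $j\geq m+n$, then $az^j\in(xz,yz)^{m+n}\subseteq I^{(m)}I^{(n)}$.
\item If $n-1\leq j<m+n$, write $az^j=(a/F)z^{j-n+1}\cdot Fz^{n-1}$. The form $a/F$ has degree at least $m$ and is divisible by $F^{m-(j-n+1)}$. By \eqref{Terms}, the first factor is in $I^{(m)}$ and the second is in $I^{(n)}$.
\item If $j<n-1$, then $az^j$ is a multiple of $F^m\cdot F^{n-j}z^j$, and again the factors lie in $I^{(m)}$ and $I^{(n)}$.
\end{enumerate}
Thus $I^{(m+n)}=I^{(m)}I^{(n)}$. By induction $I^{(ns)}=(I^{(n)})^s$ for all $s\geq1$, and hence $I^{(et)}=(I^{(e)})^t$ whenever $n$ divides $e$.

Conversely, the relations \eqref{Witness} and \eqref{Lower} do not involve $r$ and hold for every $m$. They show that the least weight occurring in $I^{(m)}$ is $w(m)=(n-1)m+\lceil m/n\rceil$. If $I^{(en)}=(I^{(e)})^n$, then $w(en)\geq n\,w(e)$. This inequality reads $e\geq n\lceil e/n\rceil$, which forces $n$ to divide $e$.
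\end{proof}

\end{document}
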